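\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\spliff}{\textup{Spli$\mathbb{F}$F}}

\begin{document}
\title{Characterizing slopes and the Seifert genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a knot in the 3-sphere of genus $g\geq 1$. We prove that $p/q$ is a characterizing slope for $K$ if $|p|\geq 2$ and $|q|\geq 50g$, or if $|q|\geq 3$ and $|p/q|\geq 204g$. Thus, apart from the slopes $1/q$, a single explicit finite set contains the non-characterizing slopes with $|q|\geq 3$ of all knots of genus $g$. Both bounds are sharp up to the constants. We obtain a linear bound for half-integer slopes under a hypothesis on knot Floer homology, and we verify McCoy's finiteness conjecture for knots of thickness one with $|\tau|\neq 2,3$. The general conjecture is not resolved here.
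\end{abstract}
\maketitle

\section{Introduction}
A slope $p/q$ is \emph{characterizing} for a knot $K\subset S^3$ if, up to isotopy, $K$ is the only knot whose $p/q$-surgery is orientation-preservingly homeomorphic to $S^3_K(p/q)$. The unknot is characterized by all slopes \cite{KMOS}, whereas Baker and Motegi found knots with infinitely many non-characterizing integer slopes \cite{BM}. Lackenby proved that every knot has characterizing slopes \cite{La19}. Sorya showed that for any knot all slopes with sufficiently large denominator are characterizing, and that for a composite knot all non-integer slopes are \cite{So}. The expected picture, proposed by Baker and Motegi for hyperbolic knots, is the following.

\begin{conj}[{McCoy \cite[Conjecture~1.1]{Mc}}]\label{conj}
A knot in $S^3$ has only finitely many non-integer non-characterizing slopes.
\end{conj}

McCoy proved that there is a constant $C(K)$ such that $p/q$ is characterizing whenever $|q|\geq 3$ and $|p|+|q|\geq C(K)$ \cite[Theorem~1.2]{Mc}. This constant is not explicit, and it depends on the hyperbolic structures on the JSJ pieces of the exterior of $K$. Wakelin \cite{Wa} and Sorya--Wakelin \cite{SW} made the bound on the denominator explicit in terms of the systoles and cusp geometry of these pieces. Their bound can be arbitrarily large for knots of a fixed genus.

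Our main result is that, once the slopes $1/q$ are set aside, the genus alone is enough.

\begin{thm}\label{thm:main}
Let $K$ be a knot in $S^3$ of genus $g\geq 1$. The slope $p/q$ is characterizing for $K$ in each of the following cases:
\begin{enumerate}[(i)]
\item $|p|\geq 2$ and $|q|\geq 50g$;
\item $|q|\geq 3$ and $|p/q|\geq 204g$.
\end{enumerate}
In particular, $p/q$ is characterizing if $|p|\geq 2$, $|q|\geq 3$ and $|p|+|q|\geq 10250g^2$.
\end{thm}

The hypothesis $|p|\geq 2$ cannot be removed: for every $q$, Wakelin has constructed distinct genus one knots with the same $1/q$-surgery \cite{Wa}. The growth rates cannot be improved either, as a construction of Brakes \cite{Br} shows.

\begin{prop}\label{prop:sharp}
Let $q\geq 1$ and $w=ab$, where $a>b\geq 2$. There are distinct knots of genus $g=qw(w-1)/2$ with the same $(q^2w^2-1)/q$-surgery.
\end{prop}

All of these slopes exceed $2g$, so the bound in (ii) must be at least linear in $g$, even for fixed $q$. When $w=6$, the denominator is $g/15$ and the numerator is $4g^2/25-1$. Hence the bound in (i) must be at least linear, and the bound on $|p|+|q|$ at least quadratic.

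\subsection{Half-integer slopes}
McCoy also proved that $p/2$ is characterizing for all sufficiently large $p$ when $K$ satisfies a knot Floer condition called Property~\spliff{} \cite[Theorem~1.3]{Mc}. We recall this condition in Section~\ref{sec:floer}. It holds for thin knots, $L$-space knots and their mirrors \cite[\S4]{Mc}, and Sorya has checked it for most knots with at most 17 crossings \cite{So2}. We make the bound linear in the genus and cover a further class of knots.

\begin{thm}\label{thm:half}
Let $K$ be a knot of genus $g\geq 1$ and let $p\geq 100g$ be odd.
\begin{enumerate}[(i)]
\item Any other knot $K'$ with $S^3_{K'}(p/2)\cong S^3_K(p/2)$ has $g(K')\geq p-g+2$.
\item The slope $p/2$ is characterizing for $K$ if $K$ has Property~\spliff{}, or if $K$ has knot Floer thickness at most one and $\tau(K)\notin\{-2,-3\}$.
\end{enumerate}
\end{thm}

Applying this to $K$ and its mirror, and using Sorya's theorem for the slopes $1/q$, gives the following.

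\begin{cor}
Conjecture~\ref{conj} holds for every knot of thickness at most one with $|\tau|\notin\{2,3\}$. For these knots, for thin knots and for $L$-space knots, every non-integer slope with $|p|\geq 2$ and $|p|+|q|\geq 10250g^2$ is characterizing.
\end{cor}

\subsection{Integer slopes}
Sufficiently large integers are characterizing for an $L$-space knot \cite[Theorem~1.7]{Mc}. This too can be made uniform.

\begin{thm}\label{thm:integer}
Every integer $n\geq 100g^2$ is characterizing for every $L$-space knot of genus $g\geq 1$.
\end{thm}

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:half} and~\ref{thm:integer}}
From now on $q\geq 1$, homeomorphisms preserve orientation, and $K=K'$ means that the knots are isotopic.

The idea is as follows. Suppose that $K\neq K'$ have the same $p/q$-surgery $Y$, and let $\gamma$ and $\gamma'$ be the cores of the two filling tori. For a long slope, $\gamma'$ is typically a short geodesic inside a wide tube. Earlier arguments exclude this by making $\gamma'$ shorter than the systole of the exterior of $K$, which is where the geometry of $K$ enters their bounds. We use instead that $\gamma'$ generates $H_1(Y)$. If $|p|\geq 2$, this forces a Seifert surface for $K$ to cross the tube, which it does not have enough area to do.

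The ingredients have precedents. Our estimate for the length of $\gamma'$ follows Wakelin \cite{Wa}, who also uses $|p|\neq 1$ homologically for Whitehead doubles. Area bounds for rational Seifert surfaces are used by Calegari and Gordon \cite{CG} to locate knots of small rational genus.

Theorem~\ref{thm:main}(i) is proved in Section~\ref{sec:largeq}. The other results combine knot Floer homology with the following replacement for \cite[Theorem~2.10]{Mc}, which is proved in Section~\ref{sec:bounded}.

\begin{thm}\label{thm:bounded}
Let $K\neq K'$ be prime knots with $1\leq g(K')\leq g(K)=g$. Suppose that $S^3_K(p/q)\cong S^3_{K'}(p/q)$ and $|p|\geq 50g\max\{q,2\}$. Then $|p|<100g^2$. If $q\geq 2$, the homeomorphism can be chosen so that $[\gamma']\neq\pm[\gamma]$ in homology.
\end{thm}

The Floer-theoretic statements of Section~\ref{sec:floer} apply when
\begin{equation}\label{eq:floer}
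p\geq 4q^2-2q+4qg+12.
\end{equation}
Suppose that $K'\neq K$ has the same $p/q$-surgery as $K$. By \cite{KMOS}, $K'$ is non-trivial. If $q\geq 2$, then both knots are prime by \cite[Theorem~2]{So}.

For Theorem~\ref{thm:main}(ii), we may assume $p>0$ by mirroring and $q<50g$ by part (i). Then $p\geq 204gq$ implies \eqref{eq:floer}. Proposition~\ref{prop:mccoy} gives $g(K')=g$ and $[\gamma']=\pm[\gamma]$, contradicting Theorem~\ref{thm:bounded}. The last assertion of Theorem~\ref{thm:main} follows, since $204g\cdot 50g+50g\leq 10250g^2$.

In Theorem~\ref{thm:half}, the inequality \eqref{eq:floer} holds because $100g\geq 8g+24$. Thus $[\gamma']=\pm[\gamma]$, and Theorem~\ref{thm:bounded} forces $g(K')>g$. Both assertions now follow from Theorem~\ref{thm:gap}.

In Theorem~\ref{thm:integer}, both $K$ and $K'$ are $L$-space knots, so they are prime \cite{Kr}. They have the same genus by Proposition~\ref{prop:mccoy}. This contradicts Theorem~\ref{thm:bounded}.

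\begin{rem}
We do not prove Conjecture~\ref{conj} in general. What remains is to rule out the knots $K'$ of large genus in Theorem~\ref{thm:half}(i). For such a knot we have no way to show that $\gamma'$ is short.
\end{rem}

\section{Seifert surfaces and surgery cores}\label{sec:cores}
Let $K$ be a knot of genus $g\geq 1$ with exterior $S^3_K$, meridian $\mu$ and longitude $\lambda$. Let $\gamma$ be the core of the filling torus in $Y=S^3_K(p/q)$. We write $\varphi_K\colon H_1(S^3_K)\to\Z$ for the linking number with $K$.

\begin{lem}\label{lem:homology}
Let $\delta$ be a knot in $S^3_K\subset Y$.
\begin{enumerate}[(i)]
\item If $|p|\geq 2$ and $\delta$ generates $H_1(Y)$, then $\varphi_K(\delta)\neq 0$.
\item If $q\geq 2$ and $[\delta]=\pm[\gamma]$ in $H_1(Y)$, then $|\varphi_K(\delta)|\geq(|p|-1)/q$.
\end{enumerate}
\end{lem}
\begin{proof}
The meridian generates $H_1(Y)\cong\Z/p$ and is homologous to $\pm q\gamma$ in the filling torus. So $\gamma$ is a generator and $[\delta]=\pm q\varphi_K(\delta)[\gamma]$. This gives (i). In (ii) we have $q\varphi_K(\delta)\equiv\pm1 \pmod p$, while $q\varphi_K(\delta)\neq\pm1$.
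\end{proof}

Each JSJ piece of $S^3_K$ is hyperbolic, a torus knot exterior, a cable space or a composing space \cite{Bu}. The \emph{outermost} piece $X_0$ is the one containing $\partial S^3_K$. According to its type, $K$ is of \emph{hyperbolic type}, a torus knot $T_{r,s}$, a cable $C_{r,s}(C)$ of a non-trivial knot with winding number $s\geq 2$, or composite. The regular fibre on $\partial S^3_K$ has slope $rs$ in the second and third cases and slope $1/0$ in the fourth.

Fix a minimal genus Seifert surface $F$ for $K$ meeting the JSJ tori minimally. For each JSJ piece $X$, the surface $F\cap X$ is essential (or empty) and has no disk components. Hence
\begin{equation}\label{eq:chi}
|\chi(F\cap X)|\leq 2g-1 .
\end{equation}

\begin{lem}\label{lem:fibre}
If $h$ is a regular fibre of a Seifert fibred JSJ piece $X$ of $S^3_K$, then $|\varphi_K(h)|\leq 6(2g-1)$.
\end{lem}
\begin{proof}
If $\varphi_K(h)\neq 0$, then $F\cap X$ is isotopic to a horizontal surface. It covers the base orbifold with degree at least $|\varphi_K(h)|$. For each of the three types of Seifert fibred piece, the base orbifold has Euler characteristic at most $-1/6$. Now apply \eqref{eq:chi}.
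\end{proof}

\subsection{Knots of hyperbolic type}
Let $K$ be of hyperbolic type. Measure lengths of slopes on the boundary of the maximal horocusp of $X_0$ at $\partial S^3_K$, and let $a$ be the area of this torus. Then
\begin{equation}\label{eq:cusp}
a\geq 2\sqrt3,\qquad \ell(\mu)\leq 6,\qquad \ell(\lambda)\leq 6(2g-1).
\end{equation}
These follow, respectively, from \cite[Theorem~1.2]{GHMTY}, from the 6-theorem \cite{Ag,La00}, and from \cite[Theorem~5.1]{Ag} applied to $F\cap X_0$; see \cite[\S2.1]{Mc}. On any flat torus of area $a$, homology classes $\alpha,\beta$ satisfy
\begin{equation}\label{eq:flat}
a\,|\alpha\cdot\beta|\leq\ell(\alpha)\ell(\beta).
\end{equation}
Set
\[
N(K,p/q)=\max\left\{q,\ \frac{|p|}{2g-1}\right\}.
\]

\begin{lem}\label{lem:tube}
Let $K$ be of hyperbolic type and suppose that $N=N(K,p/q)\geq 50$. Then $X_0(p/q)$ is hyperbolic and $\gamma$ is a geodesic of length less than $0.03$. Moreover, $\gamma$ has an embedded tube of radius $R$, with $\cosh R>N/25$, that misses every other closed geodesic of length at most $0.03$.
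\end{lem}
\begin{proof}
Let $L=\ell(p/q)/\sqrt a$ be the normalized length of the slope. Comparing $p/q$ with $\mu$ and with $\lambda$ by \eqref{eq:cusp} and \eqref{eq:flat} gives $L^2\geq N^2/(6\sqrt3)>240$. Futer, Purcell and Schleimer show that if $L>10.1$, then the filling is hyperbolic and the core is a geodesic of length $l<2\pi/(L^2-28.78)$ \cite[Theorem~5.17 and Corollary~6.13]{FPS}; see also \cite[\S2.4]{SW}. As $N\geq 50$, we have $L^2-28.78>0.0847N^2$, and so
\[
l<75/N^2\leq 0.03 .
\]

By Meyerhoff \cite[\S3]{Me}, a closed geodesic of length $l<0.1$ has an embedded tube of radius $R_0$, where
\[
\cosh^2R_0=\frac{\sqrt{1-2k}+k}{2k},\qquad k=\cosh\sqrt{4\pi l/\sqrt3}-1 .
\]
In our case $4\pi l/\sqrt3<544.2/N^2<0.22$, so $k\leq 0.51\cdot 544.2/N^2<278/N^2\leq 0.1112$. In this range $\sqrt{1-2k}+k>0.99$. Hence $\cosh^2R_0>N^2/562$.

Put $R=R_0-0.015$. Then $\cosh R\geq e^{-0.015}\cosh R_0>N/25$. A closed geodesic of length at most $0.03$ that meets the tube of radius $R$ stays in the tube of radius $R_0$. The only closed geodesic in that tube is its core.
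\end{proof}

\subsection{Area estimates}
\begin{defn}
The slope $p/q$ is \emph{stable} for $K$ if filling $X_0$ turns the JSJ decomposition of $S^3_K$ into that of $Y$, and one of the following holds:
\begin{enumerate}[(a)]
\item $K$ is of hyperbolic type and $N(K,p/q)\geq 50$;
\item $X_0$ is Seifert fibred and its fibration extends over $X_0(p/q)$ with $\gamma$ as an exceptional fibre. If $K$ is a torus knot, we also require the base orbifold of $Y$ to be hyperbolic.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:area}
Let $p/q$ be stable for $K$ and let $Z$ be a hyperbolic JSJ piece of $Y$.
\begin{enumerate}[(i)]
\item If a closed geodesic $\delta\subset Z$ has an embedded tube of radius $R$ disjoint from $\gamma$, then
\[
|\varphi_K(\delta)|\,(\cosh R-1)\leq 2g-1 .
\]
\item Let $T$ be a component of $\partial Z$, and measure lengths on the boundary of a horocusp at $T$ with embedded interior and boundary area $a$. For every $\alpha\in H_1(T)$,
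\[
a\,|\varphi_K(\alpha)|\leq 2\pi e^{0.015}(2g-1)\,\ell(\alpha).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Give the interior of $Z$ its complete metric. Let $A$ be the union of small disjoint horocusps at all the cusps, together with the geodesic $\gamma$ if $\gamma\subset Z$. Let $X$ be the JSJ piece of $S^3_K$ that gives rise to $Z$, and put $S=F\cap X$. Push $\partial S$ into the horocusps and, if $X=X_0$, collapse $\partial F$ onto $\gamma$ through the filling torus. This gives a map $(S,\partial S)\to(Z,A)$ whose intersection number with a loop in $Z\setminus A$ is the value of $\varphi_K$ on that loop.

Let $\omega$ be a closed 2-form on $Z$ that vanishes near $A$ and has pointwise norm at most one. We claim that
\begin{equation}\label{eq:area}
\left|\int_S\omega\right|\leq 2\pi(2g-1).
\end{equation}
This is the standard straightening argument. The relative fundamental class of $S$ is represented by real singular cycles with $\ell^1$-norm arbitrarily close to $2|\chi(S)|$. Map such a cycle to $Z$ and straighten its simplices. The components of the preimage of $A$ in $\mathbb H^3$ are convex. Therefore straightening, and its chain homotopy to the identity, take chains in $A$ to chains in $A$, and the integral of $\omega$ is unchanged. A geodesic triangle has area less than $\pi$, so \eqref{eq:area} follows from \eqref{eq:chi}.

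For (i), take the horocusps to miss the tube, and let $(u,\theta,z)$ be cylindrical coordinates on it, with $u$ the distance to $\delta$. Let $\psi\colon[0,R]\to[0,1]$ be smooth, equal to $1$ near $0$ and equal to $0$ near $R$. The form
\[
\omega=\psi(u)\sinh u\,du\wedge d\theta
\]
is well defined on the tube and smooth across $\delta$. It is closed and has norm at most one. It represents $2\pi\int_0^R\psi(u)\sinh u\,du$ times the Thom class of $\delta$. Thus $\int_S\omega$ is this constant times $\pm\varphi_K(\delta)$. Letting $\psi$ increase to $1$ in \eqref{eq:area} proves (i).

For (ii), shrink the horocusp by a distance of $0.015$. It then misses $\gamma$, since if $\gamma\subset Z$ it is a closed geodesic of length less than $0.03$ and cannot be contained in a horocusp. Let $\beta\in H_1(T)$ be the class of the boundary of $S$ on $T$. We may assume $\beta\neq 0$, because $|\varphi_K(\alpha)|=|\alpha\cdot\beta|$.

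Choose upper half-space coordinates in which the shrunken horocusp is $z\geq 1$ and $\beta$ is a translation in the $x$-direction. The length of this translation is $e^{-0.015}\ell(\beta)$. Let $\psi$ be a cut-off function with values in $[0,1]$ and compact support in $(1,\infty)$, and take $A$ to miss the support of
\[
\omega=\psi(z)z^{-2}\,dz\wedge dx .
\]
This form is closed and has norm at most one. By Stokes' theorem,
\[
\left|\int_S\omega\right|=e^{-0.015}\ell(\beta)\int_1^\infty\psi(z)z^{-2}\,dz .
\]
Letting $\psi$ increase to $1$ gives $\ell(\beta)\leq 2\pi e^{0.015}(2g-1)$. Now apply \eqref{eq:flat}.
\end{proof}

\subsection{Comparing two cores}
Suppose that $p/q$ is stable for $K$, that $p/q'$ is stable for $K'$, and that $S^3_K(p/q)\cong S^3_{K'}(p/q')$. We identify the two manifolds so that their JSJ pieces, hyperbolic metrics and Seifert fibrations agree. This is possible by uniqueness of the JSJ decomposition, Mostow rigidity, and uniqueness of the Seifert fibrations involved. (A piece could be the twisted $I$-bundle over the Klein bottle, but we only use its fibration over the disk, which is unique up to isotopy.) Let $\gamma'$ be the core of the surgery on $K'$.

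\begin{prop}\label{prop:cores}
In this situation suppose that $|p|\geq 2$. Then either $K=K'$ and $q=q'$, or $\gamma$ and $\gamma'$ are disjoint and $w=\varphi_K(\gamma')$ is non-zero. In the latter case:
\begin{enumerate}[(i)]
\item if $K'$ is of hyperbolic type, then
\[
|w|\left(\frac{N(K',p/q')}{25}-1\right)<2g-1;
\]
\item otherwise $\gamma'$ is an exceptional fibre of order at most $6(2g-1)$.
\end{enumerate}
\end{prop}
\begin{proof}
Each core is a short geodesic or an exceptional fibre in a JSJ piece of $Y$. So the cores are equal or disjoint, by Lemma~\ref{lem:tube} in the geodesic case. If they are equal, there is a homeomorphism $S^3_K\to S^3_{K'}$ matching the filling slopes. By Gordon and Luecke \cite{GL} it preserves meridians, so $K=K'$ and $q=q'$.

Suppose that they are disjoint. As $\gamma'$ generates $H_1(Y)$, Lemma~\ref{lem:homology} gives $w\neq 0$. If $\gamma'$ is a geodesic, the tube around it provided by Lemma~\ref{lem:tube} misses $\gamma$, and (i) follows from Proposition~\ref{prop:area}(i). Otherwise $\gamma'$ is an exceptional fibre, of order $m$ say, of a Seifert fibred JSJ piece of $S^3_K$. A regular fibre $h$ of that piece has $|\varphi_K(h)|=m|w|\geq m$, so (ii) follows from Lemma~\ref{lem:fibre}.
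\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}\label{sec:largeq}
Let $|p|\geq 2$ and $q\geq 50g$, and suppose that $Y=S^3_K(p/q)\cong S^3_{K'}(p/q)$. The knot $K'$ is non-trivial by \cite{KMOS}.

It is known that $p/q$ is characterizing for $T_{a,b}$ if $q>\max\{8,|a|,|b|\}$, and for $C_{r,s}(T_{a,b})$ if $q>\max\{8,s,|r|+|a|,|r|+|b|\}$. These results are due to McCoy \cite[Theorem~1.1]{Mc20} and Sorya \cite[Theorem~7.1]{So}, and are recorded in this form in \cite[\S1.1]{SW}. By the genus formulae for torus knots and cables, each of $|a|,|b|,|r|,s$ is at most $2g+1$. We may therefore assume that $K$ is neither a torus knot nor a cable of one.

If $K=C_{r,s}(K_0)$ with $K_0$ non-trivial and $|p-rsq|=1$, put $q_0=qs^2$. Otherwise put $K_0=K$ and $q_0=q$. Then $Y=S^3_{K_0}(p/q_0)$ \cite{Go} and $g(K_0)\leq g$. Define $K_0'$ and $q_0'$ from $K'$ in the same way. The pair $(K_0,q_0)$ determines $K$: it determines $s$, and at most one $r$ satisfies $|p-rsq|=1$. It therefore suffices to show that $(K_0,q_0)=(K_0',q_0')$.

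Since $q>2$, \cite[Proposition~3.6]{So} says that the JSJ decomposition of $Y$ is obtained by filling the outermost piece of $S^3_{K_0}$, and likewise for $K_0'$. As $K_0$ is not a torus knot, $Y$ is hyperbolic or has a JSJ torus. Hence $K_0'$ is not a torus knot either. If $K_0$ is composite, the core is a fibre of order $q_0$. If $K_0$ is a cable, the core is a fibre of order at least two, because the filled cable space is a JSJ piece. So $p/q_0$ is stable for $K_0$, and similarly $p/q_0'$ is stable for $K_0'$.

Apply Proposition~\ref{prop:cores} to these two surgeries, writing $\gamma,\gamma'$ for their cores and $\varphi=\varphi_{K_0}$. We may assume that the cores are disjoint, so $w=\varphi(\gamma')\neq 0$. The knot $K_0'$ is not of hyperbolic type, since $q_0'/25-1\geq 2g-1$. It is not composite, since $q_0'>6(2g-1)$. Therefore
\[
K_0'=C_{r',s'}(C')
\]
for a non-trivial knot $C'$. The JSJ piece $Z'$ of $Y$ containing $\gamma'$ fibres over the disk with two exceptional fibres, and its complement is $S^3_{C'}$. Let $\mu,\lambda$ now denote the meridian and longitude of $C'$ on $T=\partial Z'$. The regular fibre of $Z'$ on $T$ is $h'=r'\mu+s'\lambda$. The slope on $T$ that is rationally null-homologous in $Z'$ is $p/(q_0's'^2)$ \cite[Lemma~3.3]{Go}.

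\medskip\noindent\emph{Case 1: $\gamma\subset Z'$.}
Then $\gamma$ is the other exceptional fibre of $Z'$, so the outermost piece of $S^3_{K_0}$ is a cable space. Write $K_0=C_{r_0,s_0}(C)$. The exteriors of $C$ and $C'$ both equal the complement of $Z'$. By \cite{GL}, $C=C'$ and the two knots give the same coordinates for slopes on $T$. Comparing fibre slopes gives $r_0/s_0=r'/s'$, so $K_0=K_0'$. Comparing rationally null-homologous slopes gives $q_0=q_0'$, as required.

\medskip\noindent\emph{Case 2: $\gamma\not\subset Z'$.}
We derive a contradiction. Here $Z'$ is a JSJ piece of $S^3_{K_0}$. In $Z'$, the curve $\mu$ is homologous to $s'$ times the meridian of $K_0'$, and hence to $\pm s'q_0'\gamma'$. Thus
\begin{equation}\label{eq:mu}
|\varphi(\mu)|=s'q_0'|w|\geq s'q\geq 2q .
\end{equation}
Let $Z''$ be the outermost piece of $S^3_{C'}$. It is the JSJ piece of $Y$ on the other side of $T$.

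If $Z''$ is hyperbolic, then \eqref{eq:cusp} for $C'$ and Proposition~\ref{prop:area}(ii) give
\[
|\varphi(\mu)|\leq 2\pi\sqrt3\,e^{0.015}(2g-1)<12(2g-1).
\]
This contradicts \eqref{eq:mu}.

If $Z''$ is Seifert fibred, let $h''$ be its regular fibre on $T$. It is also a regular fibre of a JSJ piece of $S^3_{K_0}$, whether or not $\gamma$ lies in $Z''$. By Lemma~\ref{lem:fibre}, both $|\varphi(h')|$ and $|\varphi(h'')|$ are at most $6(2g-1)$. If $h''=\pm\mu$, this contradicts \eqref{eq:mu}. Otherwise we may take $h''=n\mu+\lambda$ for an integer $n$. Then $s'h''-h'=(ns'-r')\mu$, and $ns'\neq r'$ because $r'$ is coprime to $s'\geq 2$. Therefore
\[
s'q\leq|\varphi(\mu)|\leq 6(s'+1)(2g-1).
\]
This gives $q\leq 9(2g-1)$, again a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:bounded}}\label{sec:bounded}
We have $|p/q|\geq 50g$, and $N=|p|/(2g-1)$ is greater than $50$. For a prime knot of genus at most $g$, the inequalities $|p/q|>4g+4$ and $|p|>6\sqrt3(2g-1)$ ensure that filling the outermost piece gives the JSJ decomposition of the surgery \cite[Theorem~2.9]{Mc}. If that piece is Seifert fibred, the core is an exceptional fibre of order at least $|p/q|-4g-2\geq 44g$ \cite[Propositions~2.7 and~2.8]{Mc}. In the torus knot case this makes the base orbifold hyperbolic. So $p/q$ is stable for both $K$ and $K'$.

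Apply Proposition~\ref{prop:cores}. Since $K\neq K'$, the cores are disjoint. Since $44g>6(2g-1)$, the knot $K'$ is of hyperbolic type. As $g(K')\leq g$, we have $N(K',p/q)\geq N$, and so
\[
0<|w|\left(\frac N{25}-1\right)<2g-1 .
\]
From $|w|\geq 1$ we get $N<50g$, and hence $|p|<100g^2$. From $N>50$ we get $|w|<2g-1$. If $q\geq 2$ and $[\gamma']=\pm[\gamma]$, then Lemma~\ref{lem:homology}(ii) would give $|w|\geq(|p|-1)/q\geq 50g-1$, which is impossible. \qed

\section{Knot Floer homology and half-integer slopes}\label{sec:floer}
We work over $\F=\Z/2\Z$. For $C=CFK^\infty(K)$, let $A_k^+=C\{i\geq 0\text{ or }j\geq k\}$. Its homology contains a tower whose lowest degree is $-2V_k$. We write $\A_k$ for the quotient of the homology by the tower; it is a finite-dimensional graded $\F[U]$-module. Up to a grading shift, $\A_{-k}\cong\A_k$. For a non-trivial knot \cite[Proposition~2.3]{Mc20},
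\begin{equation}\label{eq:genus}
g(K)=1+\max\{k\mid V_k+\dim\A_k>0\}.
\end{equation}

The knot $K$ has \emph{Property~\spliff{}} if, for each $k$, the one-dimensional summands of $\A_k$ occupy at most one even degree and at most one odd degree. It has \emph{thickness at most one} if there is an integer $\rho$ such that $\widehat{HFK}_d(K,s)=0$ unless $d-s\in\{\rho-1,\rho\}$. Primes indicate the invariants of $K'$, and $M[D]$ is the module $M$ with its degrees raised by $D$.

\subsection{Consequences of the mapping cone formula}
We collect the results of McCoy that we need.

\begin{prop}[McCoy]\label{prop:mccoy}
Let $K$ have genus $g\geq 1$. Suppose that $S^3_K(p/q)\cong S^3_{K'}(p/q)$ and that \eqref{eq:floer} holds.
\begin{enumerate}[(i)]
\item Under any such homeomorphism, $[\gamma']=\pm[\gamma]$. Moreover $V_k'=V_k$ for all $k\geq 0$.
\item We have $g(K')=g$ if $q\geq 3$, if $K$ is an $L$-space knot, or if $q=2$ and $K$ has Property~\spliff{}.
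\item Suppose that $q=2$. Then $\A_k'=0$ unless $k=tp+j$ with $t\in\Z$ and $|j|<g$. For $0\leq j<g$ there are integers $D_{j,t}$, with $D_{j,0}=0$, such that
\[
\A_j\cong\bigoplus_{t\in\Z}\A'_{tp+j}[D_{j,t}]\cong\bigoplus_{t\in\Z}\A'_{tp+j}[D_{j,t}+2t].
\]
\end{enumerate}
\end{prop}
\begin{proof}
Each surgery description labels the spin$^c$ structures by $\Z/p$. The labelling is affine, and raising the label by $q$ adds the Poincar\'e dual of the suitably oriented meridian \cite{OS}. Under \eqref{eq:floer}, the two labellings agree up to conjugation \cite[Lemma~3.3]{Mc20}. So the meridians of $K$ and $K'$ are homologous up to sign. Since $q$ is invertible modulo $p$, the same holds for the cores. The equality $V_k=V_k'$ is \cite[Proposition~3.8]{Mc}.

Part (ii) consists of \cite[Theorems~1.7 and~1.8]{Mc20} and \cite[Theorem~3.13]{Mc}. Part (iii) is Claims~1 and~2 in the proof of \cite[Lemma~3.12]{Mc}, which do not use Property~\spliff{}. The two decompositions come from the labels $2j$ and $2j+1$, and the difference $2t$ between their shifts is \cite[Lemma~3.11]{Mc}.
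\end{proof}

\subsection{Knots of thickness one}
Let $\mathcal T_{(d)}(n)$ be the cyclic $\F[U]$-module of dimension $n$ with lowest degree $d$, taken to be zero if $n\leq 0$. Write $\F_{(d)}=\mathcal T_{(d)}(1)$. If $K$ has thickness at most one, then by \cite[Lemma~3.14]{Mc}, for each $k\geq 0$,
\begin{equation}\label{eq:thick}
\A_k\cong\F^{a_k}_{(k+\rho-1)}\oplus\F^{b_k}_{(k+\rho-2)}\oplus\mathcal T_{(2k)}(n_k),\qquad
n_k\in\left\{\left\lfloor\tfrac{\rho-k}2\right\rfloor,\left\lceil\tfrac{\rho-k}2\right\rceil\right\}.
\end{equation}
The last summand can make Property~\spliff{} fail when $k=\rho-3$. The new point in the next theorem is that, if $\rho\geq 4$, the neighbouring module $\A_{\rho-4}$ keeps track of this summand.

\begin{thm}\label{thm:gap}
Let $K$ have genus $g\geq 1$. Suppose that $S^3_K(p/2)\cong S^3_{K'}(p/2)$, where $p\geq 8g+24$ and $g(K')>g$. Then $g(K')\geq p-g+2$ and $K$ does not have Property~\spliff{}. If $K$ has thickness at most one, then $\tau(K)\in\{-2,-3\}$.
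\end{thm}
\begin{proof}
The assertion about Property~\spliff{} is Proposition~\ref{prop:mccoy}(ii). Put $k=g(K')-1\geq g$. As $V_k'=V_k=0$, formula \eqref{eq:genus} shows that $\A_k'\neq 0$. So $k=tp+j$ with $|j|<g$ and $t\geq 1$. This gives $g(K')\geq p-g+2$.

For $0\leq j<g$, set
\[
B_j=\bigoplus_{t\neq 0}\A'_{tp+j}[D_{j,t}],\qquad\text{so that}\qquad\A_j\cong\A_j'\oplus B_j .
\]
Since $\A'_k$ and $\A'_{-k}$ are both non-zero, some $B_j$ is non-zero.

Consider any $j$ with $B_j\neq 0$. Choose $t\neq 0$ and a non-zero cyclic summand $M$ of $\A'_{tp+j}$. Decompositions into graded cyclic modules are unique, so we may cancel $\A_j'$ from the two sums in Proposition~\ref{prop:mccoy}(iii). It follows that the decomposition of $B_j$ contains both $M[D_{j,t}]$ and $M[D_{j,t}+2t]$. These two summands have the same dimension, and their degrees differ by a non-zero even number.

Now let $K$ have thickness at most one. By \eqref{eq:thick}, $\A_j$ has at most one cyclic summand of dimension greater than one, so $M$ is one-dimensional. The one-dimensional summands of $\A_j$ lie in the consecutive degrees $j+\rho-2$ and $j+\rho-1$, with one possible exception: a summand $\F_{(2\rho-6)}$ when $j=\rho-3$. Hence $j=\rho-3$, and $B_{\rho-3}$ contains $\F_{(2\rho-6)}$. In particular $\rho\geq 3$, and $B_j=0$ for all $j\neq\rho-3$. Since $\A_{\rho-3}$ has dimension one in degree $2\rho-6$, we conclude that
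\begin{equation}\label{eq:vanish}
\A'_{\rho-3}\text{ vanishes in degree }2\rho-6 .
\end{equation}

Suppose that $\rho\geq 4$. Then $B_{\rho-4}=0$, so $\A'_{\rho-4}\cong\A_{\rho-4}$ has a summand $\mathcal T_{(2\rho-8)}(2)$. Thus $U$ is non-zero on $\A'_{\rho-4}$ in degree $2\rho-6$.

For any knot, multiplication by $U$ on $A_k^+$ is the composite of the degree-preserving projection $A_k^+\to A_{k+1}^+$ and the map $A_{k+1}^+\to A_k^+$ induced by $U$. Both maps commute with $U$, so on homology they preserve the towers and descend to the quotients. Hence $U$ on $\A'_{\rho-4}$ factors through a degree-preserving map to $\A'_{\rho-3}$. This contradicts \eqref{eq:vanish}.

Therefore $\rho=3$. Since $\widehat{HFK}_0(K,\tau(K))\neq 0$, we have $-\tau(K)\in\{\rho-1,\rho\}=\{2,3\}$.
\end{proof}

\section{Sharpness of the bounds}
We finish by computing the slopes and genera in a case of Brakes's construction \cite{Br}.

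\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $c_1\cup c_2$ be a Hopf link, and form the link $L_1\cup L_2$ with $L_1=C_{1,a}(c_1)$ and $L_2=C_{1,b}(c_2)$. Both components are unknotted, and their linking number is $w=ab$. Let $Y$ be the result of $-1/q$-surgery on both components.

Performing the surgery on $L_2$ first returns $S^3$ and inserts $q$ positive full twists along $L_2$. The link $c_1\cup L_2$ is the $(2,2b)$-torus link, so $c_1$ becomes $T_{qb+1,b}$, and its zero framing becomes the framing $qb^2$. Thus $L_1$ becomes
\[
K=C_{qab^2+1,\,a}(T_{qb+1,b}),
\]
and its surgery slope becomes $qw^2-1/q$. Exchanging the roles of the components shows that $Y$ is also the $(qw^2-1/q)$-surgery on
\[
K'=C_{qa^2b+1,\,b}(T_{qa+1,a}).
\]
The outermost JSJ pieces of the two exteriors have exceptional fibres of orders $a$ and $b$, so $K\neq K'$. Finally, the genus formula for cables gives
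\[
g(K)=a\cdot\frac{qb(b-1)}2+\frac{qab^2(a-1)}2=\frac{qw(w-1)}2,
\]
and by symmetry $g(K')$ is the same.
\end{proof}

\begin{thebibliography}{GHMTY}
\bibitem[Ag]{Ag} I.~Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. 4 (2000).
\bibitem[BM]{BM} K.~Baker and K.~Motegi, \emph{Noncharacterizing slopes for hyperbolic knots}, Algebr. Geom. Topol. 18 (2018).
\bibitem[Br]{Br} W.~R.~Brakes, \emph{Manifolds with multiple knot-surgery descriptions}, Math. Proc. Cambridge Philos. Soc. 87 (1980).
\bibitem[Bu]{Bu} R.~Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. 52 (2006).
\bibitem[CG]{CG} D.~Calegari and C.~Gordon, \emph{Knots with small rational genus}, Comment. Math. Helv. 88 (2013).
\bibitem[FPS]{FPS} D.~Futer, J.~Purcell and S.~Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. 26 (2022).
\bibitem[GHMTY]{GHMTY} D.~Gabai, R.~Haraway, R.~Meyerhoff, N.~Thurston and A.~Yarmola, \emph{Hyperbolic 3-manifolds of low cusp volume}, arXiv:2109.14570.
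\bibitem[Go]{Go} C.~Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983).
\bibitem[GL]{GL} C.~Gordon and J.~Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).
\bibitem[Kr]{Kr} D.~Krcatovich, \emph{The reduced knot Floer complex}, Topology Appl. 194 (2015).
\bibitem[KMOS]{KMOS} P.~Kronheimer, T.~Mrowka, P.~Ozsv\'ath and Z.~Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. 165 (2007).
\bibitem[La00]{La00} M.~Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000).
\bibitem[La19]{La19} M.~Lackenby, \emph{Every knot has characterising slopes}, Math. Ann. 374 (2019).
\bibitem[Mc20]{Mc20} D.~McCoy, \emph{Non-integer characterizing slopes for torus knots}, Comm. Anal. Geom. 28 (2020).
\bibitem[Mc23]{Mc} D.~McCoy, \emph{Non-integer characterizing slopes and knot Floer homology}, arXiv:2309.01789.
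\bibitem[Me]{Me} R.~Meyerhoff, \emph{A lower bound for the volume of hyperbolic 3-manifolds}, Canad. J. Math. 39 (1987).
\bibitem[OS]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).
\bibitem[So1]{So} P.~Sorya, \emph{Characterizing slopes for satellite knots}, Adv. Math. 450 (2024).
\bibitem[So2]{So2} P.~Sorya, \emph{Computing the knot Floer complex of knots of thickness one}, preprint.
\bibitem[SW]{SW} P.~Sorya and L.~Wakelin, \emph{Effective bounds on characterising slopes for all knots}, arXiv:2410.24209.
\bibitem[Wa]{Wa} L.~Wakelin, \emph{Characterising slopes for hyperbolic knots and Whitehead doubles}, arXiv:2304.04349.
\end{thebibliography}
\end{document}
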